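\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dn}{\mathbin{\blacktriangledown}}
\newcommand{\up}{\mathbin{\blacktriangle}}

\begin{document}

\title{Operads of finite posets: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fauvet, Foissy and Manchon defined four operad structures on the species of
finite posets. We give a short direct proof of their main theorem, which says
that the sum over all insertions is an operad composition. It rests on one
fact: a closed increasing path in a poset is constant. The three other
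structures, and the isomorphism between the first two, then take a few lines
each.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textsl{quasi-order} on a set $E$ is a reflexive and transitive relation
$\le$. When it is also antisymmetric, $(E,\le)$ is a \textsl{poset}. All our
posets are finite and nonempty. Given two quasi-orders $\cP$ and $\cQ$ on the
same set, we write $\cP\preceq\cQ$, and call $\cP$ \textsl{finer} than $\cQ$,
when every inequality of $\cP$ holds in $\cQ$. Over a fixed field, let $\PP_E$
be the vector space with basis the partial orders on $E$. Under relabelling,
these spaces form a linear species $\PP$.

Fauvet, Foissy and Manchon \cite{FFM} put four operad structures on $\PP$.
Their main theorem \cite[Theorem 2]{FFM} concerns the first one:
$\cA\circ_a\cB$ is the sum of the posets which contain $\cB$ as a convex
subposet and give back $\cA$ when $\cB$ is collapsed to the point $a$. The
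compositions $\bullet_a$, $\dn_a$ and $\up_a$ each keep one term of this sum,
and define set operads \cite[Theorems 6 and 7]{FFM}. The map
\begin{equation}\label{phi}
\Phi(\cA)=\sum_{\cA'\preceq\cA}\cA'
\end{equation}
is an isomorphism from $(\PP,\bullet)$ onto $(\PP,\circ)$
\cite[Corollary 10]{FFM}.

The known proofs of the main theorem first build another operad. In \cite{FFM},
a case analysis describes quotients by convex subsets, two propositions on
saturated relations give the operad $\bullet$, and a further case analysis
transports it through $\Phi$. Foissy \cite[Section 4.3]{F17} reaches
$(\PP,\circ)$ from operads of Feynman graphs and oriented graphs. The three
set-theoretical compositions have also been treated by block matrix
computations \cite{CCGM}.

We compare the two sides of the associativity axiom directly.\footnote{The
\TeX\ source of the arXiv version of \cite{FFM} contains two suppressed lemmas
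which aim at a direct comparison for partial compositions. Their proofs are
marked as still to be detailed.} We compose at all points at once, so that
there is one axiom instead of two, and we allow a quotient to be a quasi-order,
so that it always exists and convexity drops out of the definition. What
remains to be shown is that taking a quotient commutes with restricting to
certain subsets. This is Lemma \ref{key}. The proof of the main theorem uses no
auxiliary operad, no change of basis and no case analysis.

Compatibilities between quotients and restrictions are familiar from
coproducts: see \cite{FFM17} for finite topologies and \cite{F23} for a general
framework. The closest relative of Lemma \ref{key} that we know is due to
Cebrian and Forero \cite[Lemma 2.6]{CF}: contractions of posets, defined by
connected fibres and the lifting of covers, are stable under pullback along
convex maps. They also develop a variant with non-connected fibres. We use none
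of these results.

Section \ref{sect:first} proves the main theorem. Section \ref{sect:set}, on
which that proof does not depend, treats the three set operads and the
isomorphism. The map $\Phi$ and the idea of comparing its two sides term by
term come from \cite{FFM}. We use them in the opposite direction, to deduce the
axioms for $\bullet$ from those for $\circ$.

\section{The first operad structure on finite posets}\label{sect:first}

\subsection{Reminder on total compositions}

Throughout the paper we fix two surjections of finite nonempty sets
$$C\xrightarrow{\ f\ }B\xrightarrow{\ g\ }A.$$
For $a\in A$ and $b\in B$ we put
$$B_a=g^{-1}(a),\qquad C_b=f^{-1}(b),\qquad D_a=f^{-1}(B_a),$$
and we denote by $f_a:D_a\to B_a$ the restriction of $f$. The letters $\cA$,
$\cB_a$, $\cC_b$ stand for partial orders on $A$, $B_a$, $C_b$.

An operad structure on $\PP$ \cite[Chapter 5]{LV} gives, for each surjection
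$g$, a linear map $\PP_A\otimes\bigotimes_{a\in A}\PP_{B_a}\to\PP_B$, written
$\cA\circ(\cB_a)_{a\in A}$. These \textsl{total compositions} must commute with
relabelling, have the one-point posets as units on both sides, and satisfy
\begin{equation}\label{assoc}
\big(\cA\circ(\cB_a)_{a\in A}\big)\circ(\cC_b)_{b\in B}
=\cA\circ\big(\cB_a\circ(\cC_b)_{b\in B_a}\big)_{a\in A}.
\end{equation}

For posets $\cA$, $\cB$ on disjoint sets $X$, $Y$ and for $a\in X$, put
$X\sqcup_aY=(X\setminus\{a\})\sqcup Y$. The partial composition
$\cA\circ_a\cB$ is the total composition along the map $X\sqcup_aY\to X$ which
collapses $Y$ to $a$, with one-point posets on the other fibres. Both
associativity axioms for partial compositions follow from \eqref{assoc} and the
units. Indeed, apply \eqref{assoc} to the two collapses which define
$(\cA\circ_a\cB)\circ_b\cC$. For $b\in Y$, the right-hand side is
$\cA\circ_a(\cB\circ_b\cC)$. For $b\in X\setminus\{a\}$, it is the total
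composition of $\cA$ with $\cB$ at $a$ and $\cC$ at $b$, which is symmetric in
$(a,\cB)$ and $(b,\cC)$.

\subsection{Quotients along a surjection}

Let $\cP$ be a quasi-order on $C$. A \textsl{step} is a pair $(f(x),f(y))$ with
$x\le y$ in $\cP$. A \textsl{path} is a sequence $u_0,\dots,u_n$ in $B$ whose
consecutive pairs are steps. The \textsl{quotient} $f_*\cP$ is the quasi-order
on $B$ in which $u\le v$ when some path goes from $u$ to $v$. It is the finest
quasi-order for which $f$ is increasing.

For any quasi-order on $A$, the map $g$ is increasing on $f_*\cP$ if and only
if it respects every step, that is, if and only if $gf$ is increasing on $\cP$.
Hence
\begin{equation}\label{functor}
g_*f_*\cP=(gf)_*\cP.
\end{equation}

\begin{lem}\label{key}
Suppose that $(gf)_*\cP$ is a poset. Then, for every $a\in A$,
$$(f_*\cP)|_{B_a}=(f_a)_*(\cP|_{D_a}).$$
If all these restrictions are posets, so is $f_*\cP$.
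\end{lem}

\begin{proof}
Consider a path with both ends in $B_a$. Its image under $g$ increases from $a$
to $a$ in the poset $(gf)_*\cP$, so it is constant. The path therefore stays in
$B_a$, and each of its steps comes from a pair of elements of $D_a$. Thus both
sides of the equality are defined by the same paths. Finally, if
$u\le v\le u$ in $f_*\cP$, then $g(u)=g(v)$ for the same reason, so
antisymmetry can be checked in each $B_a$ separately.
\end{proof}

\begin{rmk}
The hypothesis cannot be dropped. Let $\cP$ consist of two chains $x<u$ and
$v<y$, let $f$ identify $u$ with $v$, and let $g$ identify $x$ with $y$. Then
$x<y$ in $f_*\cP$, although $x$ and $y$ are incomparable in $\cP$.
\end{rmk}

\subsection{The sum over all insertions}

We define
\begin{equation}\label{def}
\cA\circ(\cB_a)_{a\in A}:=
\sum_{\substack{g_*\cQ=\cA\\ \cQ|_{B_a}=\cB_a\text{ for all }a}}\cQ,
\end{equation}
where $\cQ$ runs over the partial orders on $B$. For example, inserting the
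antichain $\{1,2\}$ at the bottom of the chain $a<c$ gives three terms: $c$
lies above $1$ only, above $2$ only, or above both.

Let us check that the partial compositions of \eqref{def} are those of
\cite[Paragraphs 2.2 and 2.3]{FFM}. Let $\cA$, $\cB$ be posets on $X$, $Y$, and
let $\pi:X\sqcup_aY\to X$ be the collapse. In \cite{FFM}, $\cA\circ_a\cB$ is
the sum of the partial orders $\cQ$ on $X\sqcup_aY$ such that
\begin{itemize}
\item $\cQ|_Y=\cB$,
\item $Y$ is convex: $y\le z\le y'$ with $y,y'\in Y$ implies $z\in Y$,
\item $\cQ/Y=\cA$.
\end{itemize}
In terms of steps for $\pi$, their relation $\cQ/Y$ reads as follows: $u\le v$
when $(u,v)$ is a step, or when $(u,a)$ and $(a,v)$ are both steps.

\begin{prop}\label{same}
We have $\cQ/Y=\pi_*\cQ$, and $Y$ is convex whenever $\pi_*\cQ$ is a poset.
Hence the two definitions of $\cA\circ_a\cB$ agree.
\end{prop}

\begin{proof}
An intermediate point $w\ne a$ can be deleted from a path, because $w$ has a
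single preimage and $\cQ$ is transitive. After these deletions all intermediate
points equal $a$, and one copy is enough. This gives the equality. If
$y\le z\le y'$ with $y,y'\in Y$, then $a\le\pi(z)\le a$ in $\pi_*\cQ$, and
antisymmetry gives $z\in Y$.
\end{proof}

\begin{thm}[{\cite[Theorem 2]{FFM}}]\label{main}
The compositions \eqref{def}, and hence the partial compositions $\circ_a$,
make $\PP$ an operad.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

Definition \eqref{def} commutes with relabelling. The sum reduces to $\cA$ when
$g$ is the identity, and to $\cB_a$ when $A=\{a\}$. This gives the units.

To prove \eqref{assoc}, fix a partial order $\cP$ on $C$. On the left-hand
side, the only term of $\cA\circ(\cB_a)_{a\in A}$ which can produce $\cP$ is
$f_*\cP$. So the coefficient of $\cP$ is $1$ if $f_*\cP$ is a poset and
\begin{equation}\tag{L}
g_*f_*\cP=\cA,\qquad (f_*\cP)|_{B_a}=\cB_a,\qquad \cP|_{C_b}=\cC_b
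\end{equation}
for all $a$ and $b$, and it is $0$ otherwise. On the right-hand side, the only
term of $\cB_a\circ(\cC_b)_{b\in B_a}$ which can contribute to $\cP$ is the
poset $\cP|_{D_a}$. So the coefficient of $\cP$ is $1$ if
\begin{equation}\tag{R}
(gf)_*\cP=\cA,\qquad (f_a)_*(\cP|_{D_a})=\cB_a,\qquad \cP|_{C_b}=\cC_b
\end{equation}
for all $a$ and $b$, and it is $0$ otherwise.

The first conditions of (L) and (R) are the same by \eqref{functor}, and so are
the last. When the first holds, Lemma \ref{key} applies: the middle conditions
are the same too, and they imply that $f_*\cP$ is a poset. The two coefficients
are therefore equal. \qed

\section{The three set operads}\label{sect:set}

\subsection{Lexicographic orders}

Choose in each $\cB_a$ a lower set $M_a$, that is, a subset such that
$x<y$ and $y\in M_a$ imply $x\in M_a$. For $x\in B_a$ and $y\in B$, declare
that $x<y$ when
\begin{itemize}
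\item either $y\in B_a$ and $x<y$ in $\cB_a$,
\item or $a<g(y)$ in $\cA$ and $x\in M_a$.
\end{itemize}
This is a strict partial order. It is clearly irreflexive, and transitive
within each fibre. If $x<y<z$ do not all lie in the fibre $B_a$ of $x$, then
$a<g(z)$. Moreover $x\in M_a$: by definition if $y\notin B_a$, and because
$x<y\in M_a$ if $y\in B_a$. Hence $x<z$.

The choice $M_a=B_a$ gives the lexicographic sum $\cA\bullet(\cB_a)_{a\in A}$.
The choice $M_a=\min\cB_a$, the set of minimal elements, gives a poset
$\cA\dn(\cB_a)_{a\in A}$. We define $\up$ by conjugating $\dn$ with the
reversal of orders. With one-point posets on all fibres but one, these are the
definitions of $\bullet_a$, $\dn_a$ and $\up_a$ in
\cite[Paragraphs 3.2 and 3.3]{FFM}.

\subsection{The lexicographic operad}

\begin{thm}[{\cite[Theorem 6 and Corollary 10]{FFM}}]
The compositions $\bullet$ define a set operad, and $\Phi$ is an operad
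isomorphism from $(\PP,\bullet)$ onto $(\PP,\circ)$.
\end{thm}

\begin{proof}
Let $\cQ$ be a partial order on $B$. By definition,
$\cQ\preceq\cA\bullet(\cB_a)_{a\in A}$ if and only if $g$ is increasing from
$\cQ$ to $\cA$ and $\cQ|_{B_a}\preceq\cB_a$ for all $a$. The first condition
means that $g_*\cQ\preceq\cA$, and it forces $g_*\cQ$ to be a poset. Grouping
these orders $\cQ$ by their quotient and their restrictions, we get
$$\Phi\big(\cA\bullet(\cB_a)_{a\in A}\big)
=\sum_{\cA'\preceq\cA,\ \cB'_a\preceq\cB_a}\cA'\circ(\cB'_a)_{a\in A}
=\Phi(\cA)\circ\big(\Phi(\cB_a)\big)_{a\in A}.$$
The map \eqref{phi} commutes with relabelling and fixes the one-point posets.
It is unitriangular with respect to $\preceq$, hence invertible. So the operad
axioms pass from $\circ$ to $\bullet$.
\end{proof}

\subsection{The two remaining operads}

\begin{thm}[{\cite[Theorem 7]{FFM}}]
The compositions $\dn$ define a set operad, and so do the compositions $\up$.
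\end{thm}

\begin{proof}
By reversal it is enough to treat $\dn$. Relabelling and units are immediate
from the definition. An element $x\in B_a$ has a smaller element in another
fibre exactly when $a\notin\min\cA$, since every fibre has a minimal element.
Hence
\begin{equation}\label{min}
\min\big(\cA\dn(\cB_a)_{a\in A}\big)=\bigcup_{a\in\min\cA}\min\cB_a.
\end{equation}
Now let $x,y\in C$, and put $b=f(x)$ and $a=g(b)$. On either side of
\eqref{assoc}, written for $\dn$, we have $x<y$ exactly when one of the
following holds:
\begin{itemize}
\item $y\in C_b$ and $x<y$ in $\cC_b$,
\item $y\in D_a$, $b<f(y)$ in $\cB_a$, and $x\in\min\cC_b$,
\item $a<gf(y)$ in $\cA$, $b\in\min\cB_a$, and $x\in\min\cC_b$.
\end{itemize}
On the left-hand side this is the definition, applied twice. On the right-hand
side, the first two cases describe $\cB_a\dn(\cC_{b'})_{b'\in B_a}$, and the
third is \eqref{min} applied to that poset.
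\end{proof}

\end{document}
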